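\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\Gal{\mathrm{Gal}}
\def\OL{\mathcal{O}}
\def\NN{\mathcal{N}}
\def\Gbar{\overline{G}}
\def\Wbar{\overline{W}}
\def\eps{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{df}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{Equal division fields of elliptic curves over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daniels and Lozano-Robledo asked when an elliptic curve $E/\Q$ can satisfy $\Q(E[m])=\Q(E[n])$ with $m\ne n$, and gave the answer when $m$ and $n$ are prime powers. For arbitrary $m$ and $n$, we determine exactly how the $p$-parts of $m$ and $n$ can differ: the possibilities are $(1,2)$, $(1,4)$, $(2,4)$, $(4,8)$ and $(1,3)$. In particular, $\Q(E[n])\neq\Q(E[pn])$ for every $n$ and every prime $p\ge5$. The proof studies inertia groups inside the adelic image of Galois, and does not assume a positive answer to Serre's uniformity question.
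\end{abstract}

\maketitle

\section{Introduction}

This note concerns a question about division fields posed by Daniels and Lozano-Robledo in~\cite{DLR}. Let $E$ be an elliptic curve over $\Q$, with or without complex multiplication. For $n\ge1$, write $K_n=\Q(E[n])$. These fields are cut out by the reductions of the adelic representation
$$\rho=\prod_\ell\rho_\ell:\Gal(\overline{\Q}/\Q)\rightarrow\GL_2(\widehat{\Z}).$$
The question is when one can have a \emph{coincidence} $K_m=K_n$ with $m\ne n$. One coincidence gives infinitely many others, since $K_{mN}=K_{nN}$ for all $N$ prime to $mn$. It is therefore natural to compare $m$ and $n$ one prime at a time.

\begin{df}
Let $p$ be prime and $0\le a<b$. We say that $E$ has a coincidence of type $(p^a,p^b)$ if $K_{p^aN}=K_{p^bN}$ for some $N$ prime to $p$.
\end{df}

If $K_m=K_n$, and the $p$-parts of $m$ and $n$ are $p^a<p^b$, then $E$ has a coincidence of type $(p^a,p^b)$. Our main result lists all the types.

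\begin{theorem}\label{main}
There is an elliptic curve over $\Q$ with a coincidence of type $(p^a,p^b)$ if and only if
$$(p^a,p^b)\in\{(1,2),\ (1,4),\ (2,4),\ (4,8),\ (1,3)\}.$$
\end{theorem}

The other types are excluded by Lemmas~\ref{power}, \ref{two} and~\ref{odd} together with Theorem~\ref{horizontal}. The five types are realized by the following curves, as we check in Section~\ref{examples}.
\medskip
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
type & curve & coincidence\\
\hline
$(1,2)$ & $y^2=x^3-x$ \rule{0pt}{2.5ex} & $K_1=K_2$\\
$(1,4)$ & $y^2=x(x-64)(x-189)$ & $K_{105}=K_{420}$\\
$(2,4)$ & $y^2=x^3+13x-34$ & $K_2=K_4$\\
$(4,8)$ & $y^2=x(x+18)(x+50)$ & $K_{60}=K_{120}$\\
$(1,3)$ & $y^2=x^3+4$ & $K_2=K_3$\\
\hline
\end{tabular}
\end{center}
\medskip
Comparing the primes $2$ and $3$ then gives a uniform bound for the ratio of the two levels.

\begin{theorem}\label{ratio}
If $K_m=K_n$ with $m<n$, then $n/m\in\{3/2,\,2,\,3,\,4,\,6\}$. Consequently, for any $m$ and $n$, an inclusion $K_m\subseteq K_n$ implies that $m\mid4n$ or $m\mid6n$.
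\end{theorem}

\begin{cor}\label{pairs}
Let $n\ge1$.
\begin{enumerate}
\item If $p$ is an odd prime, then some $E/\Q$ has $K_n=K_{pn}$ if and only if $p=3$, $3\nmid n$ and $n>1$.
\item Some $E/\Q$ has $K_n=K_{2n}$ if $4\nmid n$, and none does if $8\mid n$.
\item If $m<n$ are coprime, then some $E/\Q$ has $K_m=K_n$ if and only if $(m,n)$ is $(1,2)$ or $(2,3)$.
\end{enumerate}
\end{cor}

We now recall what was known. Curves with $K_2=K_4$ appear in the classification of $2$-adic images by Rouse and Zureick-Brown~\cite{RZB}, and curves with $K_2\subseteq K_3$ were studied by Brau and Jones~\cite{BJ}. Daniels and Lozano-Robledo~\cite{DLR} proved that $(2,3)$ and $(2,4)$ are the only pairs of prime powers greater than one for which a coincidence occurs. They also studied the case where the common field is abelian, using the classification of abelian division fields in~\cite{GL}. Yvon~\cite{Yvon} gave necessary conditions for coincidences over number fields, and Milner and Shotton~\cite{MS} consider coincidences in connection with the smallest invariant factor of the reductions of $E$. As far as we know, no bound on $n/m$ valid for all $E$, $m$ and $n$ was available. The types $(1,4)$ and $(4,8)$ do not occur at prime power level, so the auxiliary level $N$ changes the answer.

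\begin{remark}
The difficulty is that $N$ is arbitrary. It may be divisible by several primes at which the image of Galois is small, and the possible images are not all known. We get around this by using inertia groups to produce elements of the image which are central at all but one or two primes. Their commutators can then be handled by the theorems of Dickson, Goursat and Frattini, in the manner of Serre~\cite{Serre}. Only the types $(1,p)$ with $p\ge5$ need a global argument; the other exclusions in Theorem~\ref{main} are local at $p$.
\end{remark}

\begin{remark}
Our examples realize the ratios $3/2$, $2$, $3$ and $4$. We do not know whether $6$ occurs. We also do not list the levels $N$, or the curves, belonging to each type. For instance, when $n\equiv4\bmod8$ the existence of a curve with $K_n=K_{2n}$ depends on $n$: there is one for $n=60$, and by~\cite{DLR} there is none for $n=4$.
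\end{remark}

\section{Some preliminaries}

Let $G_\ell\subseteq\GL_2(\Z_\ell)$ be the image of $\rho_\ell$ and let $\Gbar_\ell$ be its reduction modulo $\ell$. The determinant of $G_\ell$ is surjective, and complex conjugation has eigenvalues $1$ and $-1$. In particular, for odd $\ell$, the group $\Gbar_\ell$ is absolutely irreducible as soon as it is irreducible. For $W\subseteq\GL_2(\Z_p)$, we write $W(p^k)$ for the subgroup of elements congruent to $1$ modulo $p^k$. We begin with a standard observation.

\begin{lemma}\label{power}
Let $k\ge2$, with $k\ge3$ if $p=2$. A coincidence of type $(p^k,p^{k+1})$ implies one of type $(p^{k-1},p^{k+1})$.
\end{lemma}

\begin{proof}
Suppose $K_{p^kN}=K_{p^{k+1}N}$, and let $\sigma$ fix $K_{p^{k-1}N}$. Write $\rho_p(\sigma)=1+p^{k-1}A$. Then $\rho_p(\sigma^p)\equiv1+p^kA\bmod p^{k+1}$. As $\sigma^p$ fixes $K_{p^kN}$, we get $A\equiv0\bmod p$. So $\sigma$ fixes $K_{p^kN}=K_{p^{k+1}N}$.
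\end{proof}

For the ``only if'' part of Theorem~\ref{main}, it therefore suffices to exclude the types $(2,8)$ and $(4,16)$, the types $(p,p^2)$ for odd $p$, and the types $(1,p)$ for $p\ge5$.

\subsection{Subgroups of $\GL_2$}\label{groups}
We use Dickson's classification in the form of~\cite[\S2]{Serre}. A subgroup of $\GL_2(\F_\ell)$ of order divisible by $\ell$ is reducible or contains $\SL_2(\F_\ell)$. A subgroup of order prime to $\ell$ has projective image cyclic, dihedral, $A_4$, $S_4$ or $A_5$. If a subgroup of the second kind contains an element of projective order at least $6$, then it normalizes the Cartan subgroup containing that element. The same holds for projective order $4$, unless the projective image is $S_4$.

Since the determinant is surjective, the projective image of $\Gbar_\ell$ is never $A_5$. Hence, for $p\ge5$, the group $\PSL_2(\F_p)$ is a composition factor of $G_\ell$ only if $\ell=p$.

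Suppose that $G$ is the image of Galois in a finite product $\prod G_\ell$. By the Jordan--H\"older theorem, every chief factor of a finite quotient of $G$ is isomorphic, compatibly with the action of $G$, to a chief factor of a finite quotient of some $G_\ell$.

At the prime $2$ we need more. Let $\eta:\SL_2(\Z_2)\to\Z/4\Z$ be the homomorphism sending $\mat1101$ to $1$. It factors through $\SL_2(\Z/4\Z)$, it reduces modulo $2$ to the sign character of $\SL_2(\F_2)\simeq S_3$, and
\begin{equation}\label{eta}
\eta(-1)=2,\qquad \eta(gxg^{-1})=\det(g)\,\eta(x)\quad\text{for }g\in\GL_2(\Z_2).
\end{equation}
Put $\Lambda=\SL_2(\Z_2)(2)$ and $U=\Lambda\cap\ker\eta$. Then $\Lambda=U\times\{\pm1\}$.

\begin{lemma}\label{U}
Let $\theta\in\GL_2(\Z_2)$ have order $3$. A closed subgroup of $U$ which is normalized by $\theta$ and is non-trivial modulo $4$ equals $U$. In particular, $[U,\theta]=U$.
\end{lemma}

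\begin{proof}
The pro-$2$ group $U\simeq\Lambda/\{\pm1\}$ is topologically generated by two elements, because the level two subgroup of $\PSL_2(\Z)$ is generated by two elements. The image of $\Lambda$ modulo $4$ is $\mathfrak{sl}_2(\F_2)$, of order $8$. So the image $V$ of $U$ is elementary abelian of order $4$, and is the Frattini quotient of $U$. The only non-zero vector of $\mathfrak{sl}_2(\F_2)$ fixed by $\theta$ is the image of $-1$, which is not in $V$. Thus $\theta$ acts irreducibly on $V$, and the lemma follows.
\end{proof}

\subsection{Inertia groups}\label{inertia}
Fix a prime $p$, and let $D\supset I\supset P$ be decomposition, inertia and wild inertia groups at $p$. Let $F=\Q_p^{\mathrm{nr}}$, let $\eps$ be the $p$-adic cyclotomic character, and let $\omega$ be its reduction modulo $p$. The following facts are in~\cite[\S2]{ST} and~\cite[\S\S1,\,5.6]{Serre}.

If $E$ is potentially multiplicative at $p$, there is a character $\psi:I\to\{\pm1\}$ with
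\begin{equation}\label{tate}
\rho_p|_I\simeq\psi\otimes\begin{pmatrix}\eps&*\\0&1\end{pmatrix},\qquad
\rho_\ell|_I\simeq\psi\otimes\begin{pmatrix}1&*\\0&1\end{pmatrix}\quad(\ell\ne p).
\end{equation}
The unipotent part of $\rho_\ell(I)$ is a pro-$\ell$ group. In this case we put $\Phi=I/\ker\psi$.

If $E$ has potentially good reduction, then for every $\ell\ne p$ the group $I$ acts on $T_\ell(E)$ through a faithful action of one finite quotient $\Phi$, with determinant one. This action is already faithful on $E[N]$ for $N\ge3$ prime to $p$. The group $\Phi$ embeds in the automorphism group of the reduced curve. So it is cyclic of order $1,2,3,4$ or $6$, or it is $C_3\rtimes C_4$ with $p=3$, or it is $Q_8$ or $\SL_2(\F_3)$ with $p=2$.

In all cases, let $L/F$ be the extension with group $\Phi$, and put $e=|\Phi|$. Let $I_L\supset P_L$ be the inertia and wild inertia groups of $L$. The group $P_L$ acts trivially on all torsion of order prime to $p$. Hence, with $W=\rho_p(P_L)$,
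\begin{equation}\label{local}
\text{a coincidence of type $(p^a,p^b)$ implies that $W(p^a)=W(p^b)$.}
\end{equation}

If $E$ is potentially ordinary, then $\rho_p|_I$ is triangular with diagonal characters $\eps\psi^{-1}$ and $\psi$, where $\psi:\Phi\to\Z_p^\times$ is faithful. When $e\le2$, which is automatic for $p\le3$, the description~\eqref{tate} therefore holds again. In the remaining case we use the Newton polygon of the formal group, as in~\cite[\S1.10]{Serre}.

\begin{lemma}\label{newton}
Suppose that $E$ is potentially supersingular at $p$. There is a positive rational number $\mu\le1/(p^2-1)$ such that, for every $k\ge1$, the denominator of $\mu/p^{2k-2}$ divides $[L(E[p^k]):F]$. If $p\le3$, then either $\mu=1/(p^2-1)$ or $p$ divides the denominator of $\mu$.
\end{lemma}

\begin{proof}
Normalize the valuation by $v(p)=1$, and consider the series $[p](X)$ for a model with good reduction over $L$. Let $h>0$ be the minimum of $1$ and the valuation of the coefficient of $X^p$. For $i<p^2$, the coefficient of $X^i$ has valuation at least $h$, and at least $1$ if $p\nmid i$. The coefficient of $X^{p^2}$ is a unit. So there is a $p$-torsion point whose parameter has valuation
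$$\mu=\min\left(\frac1{p^2-1},\frac h{p^2-p}\right).$$
If $0<v(y)\le\mu$, then $v(y)<h$, so the solutions of $[p](x)=y$ have valuation $v(y)/p^2$. This proves the first claim.

Now suppose that $\mu<1/(p^2-1)$. If $p=2$, then $h\in\frac1{24}\Z$ and $h<2/3$. If $p=3$, then $h\in\frac1{12}\Z$ and $h<3/4$. In both cases the numerator of $h$ is prime to $p$, which proves the second claim.
\end{proof}

\subsection{Global results}\label{global}
We use the following three theorems about elliptic curves over $\Q$.
\begin{enumerate}
\item[(A)] (Mazur, Kenku~\cite{Mazur,Kenku}.) The degree of a rational cyclic isogeny is at most $19$ or is one of $21,25,27,37,43,67,163$.
\item[(B)] (Bilu--Parent--Rebolledo~\cite{BPR}, and~\cite{BDMTV} for $\ell=13$.) If $E$ does not have complex multiplication and $\ell\ge11$, then $\Gbar_\ell$ is not contained in the normalizer of a split Cartan subgroup.
\item[(C)] (Dokchitser--Dokchitser~\cite{DD}.) Suppose that $E$ has no rational point of order $2$, that its discriminant $\Delta$ is not $\pm1$ or $\pm2$ times a square, and that $j(E)\ne-4t^3(t+8)$ for all $t\in\Q$. Then $G_2=\GL_2(\Z_2)$.
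\end{enumerate}
We apply (A) through the remark that, if $\Gbar_\ell$ is diagonalizable over $\F_\ell$, then a curve $\ell$-isogenous to $E$ has a rational cyclic isogeny of degree $\ell^2$.

\section{Coincidences at $2$}

In this section we take $p=2$ in \S\ref{inertia}. Note that $\eps(P)=\Z_2^\times$.

\begin{lemma}\label{two}
There is no coincidence of type $(2,8)$ or $(4,16)$.
\end{lemma}

\begin{proof}
By~\eqref{local}, we would have $W(2)=W(8)$ or $W(4)=W(16)$. In both cases $W(4)=W(8)$.

Suppose first that $E$ is not potentially supersingular. By~\eqref{tate}, each $\sigma\in P$ acts on $T_2(E)$ as $\psi(\sigma)\mat tb01$. Its square lies in $P_L$ and acts as $\mat{t^2}{(1+t)b}01$. If $t\equiv1\bmod4$, then $4\mid b$, since otherwise $\sigma^2$ or $\sigma^4$ gives an element of $W(4)$ outside $W(8)$. Choose $\sigma$ with $t=5$. Then $\sigma^2$ gives an element of $W(4)$ outside $W(16)$, which excludes $(4,16)$.

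Moreover $\psi(\sigma)=-1$, since otherwise $\sigma$ itself gives an element of $W(4)$ outside $W(8)$. Choose $\sigma'\in P$ with entries $t'=-1$ and $b'$. The commutator $[\sigma,\sigma']$ lies in $P_L$ and acts as $\mat1{4b'+2b}01$. This matrix lies in $W(4)=W(8)$, so $b'$ is even. One of $\sigma'$ and $\sigma\sigma'$ lies in $P_L$, and it gives an element of $W(2)$ outside $W(4)$. This excludes $(2,8)$.

Now suppose that $E$ is potentially supersingular. Let $k=3$ for the type $(2,8)$ and $k=4$ for the type $(4,16)$, and let $\Wbar$ be the image of $W$ modulo $2^k$. If $k=3$, then $\Wbar$ embeds in $\GL_2(\F_2)$, so $|\Wbar|\le2$.

If $k=4$, then $\Wbar$ embeds in $\GL_2(\Z/4\Z)$. For $1+2A\in W(2)$, the square $1+4(A+A^2)$ lies in $W(8)$, so $A$ is idempotent modulo $2$. These idempotents form an additive subgroup of $M_2(\F_2)$. The only idempotents of trace zero are $0$ and $1$, so this subgroup has order at most $4$. Thus $|\Wbar|\le8$. If equality holds, then $W$ is non-trivial modulo $2$ and the subgroup contains an idempotent of rank one. The centralizer in $\GL_2(\F_2)$ of such an idempotent is trivial, so $\Wbar$ is then non-abelian.

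In both cases $|\Wbar|\le2^{2k-5}$. The $2$-part of $e$ is at most $8$, so the $2$-part of $[L(E[2^k]):F]$ is at most $2^{2k-2}$. Lemma~\ref{newton} now forces
$$\mu=1/3,\qquad 8\mid e,\qquad|\Wbar|=2^{2k-5}.$$
In particular, $W$ is non-trivial modulo $2$. As $I$ normalizes $W$, it acts on $E[2]$ through a group of order $2$. Lemma~\ref{newton}, applied to $E[2]$, then gives $3\mid e$. Hence $\Phi=\SL_2(\F_3)$. This group has no quotient of order $2$, so $\det W=\Z_2^\times$. But a group of order $2$ cannot surject onto $(\Z/8\Z)^\times$, and a non-abelian group of order $8$ cannot surject onto $(\Z/16\Z)^\times$.
\end{proof}

The next lemma is needed only for Theorem~\ref{ratio}.

\begin{lemma}\label{onefour}
If $E$ has a coincidence of type $(1,4)$, then $K_4/\Q$ is abelian, $K_2\subseteq\Q(i)$, and $E$ or a curve $2$-isogenous to $E$ has a rational cyclic isogeny of degree $4$.
\end{lemma}

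\begin{proof}
Let $K_4\subseteq K_N$ with $N$ odd. If $E$ is potentially supersingular at $2$, then $L(E[4])=L$, and Lemma~\ref{newton} gives $e\ge4/\mu\ge12$. Then $\Phi=\SL_2(\F_3)$, which is incompatible with $i\in L$.

So~\eqref{tate} holds. Choose $\sigma\in P$ with $\eps(\sigma)=-1$. It acts on $E[N]$ by a sign, so it is central in $\Gal(K_N/\Q)$, and hence in $\Gal(K_4/\Q)$. Thus $\Gal(K_4/\Q)$ centralizes a matrix $s=\mat{-1}b01$ modulo $4$.

If $b$ is even, then $s=1+2A$ with $A$ idempotent of rank one modulo $2$. So $K_2=\Q$, and all three claims follow. If $b$ is odd, then $s$ is not scalar modulo $2$, so its centralizer consists of matrices $x+ys$. These commute with each other and are triangular. Such an invertible matrix has determinant $x^2-y^2\equiv1\bmod4$ exactly when it is trivial modulo $2$, so $K_2=\Q(i)$.
\end{proof}

\section{Coincidences of type $(p,p^2)$}

\begin{lemma}\label{odd}
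For odd $p$, there is no coincidence of type $(p,p^2)$.
\end{lemma}

\begin{proof}
By~\eqref{local}, the image $\Wbar$ of $W$ modulo $p^2$ would embed in $\GL_2(\F_p)$, and so have order at most $p$.

Let $p\ge5$. Then $P_L=P$, so $\det\Wbar\ne1$. A generator of $\Wbar$ has the form $1+X$ with $X\not\equiv0$ and $X^2\equiv0\bmod p$. But then $(1+X)^p\equiv1+pX\not\equiv1\bmod p^2$, a contradiction.

Let $p=3$. If $\Wbar\ne1$, then $D$ acts on $E[3]$ by triangular matrices, and acts on $\Wbar$ by the ratio of the diagonal characters. In $\F_3^\times$ this ratio equals the product $\omega$. So an element of $D$ inverts $\Wbar$. Since the determinant is invariant under conjugation, we have $\det\Wbar=1$ in every case. The cubic character of conductor $9$ is therefore trivial on $I_L$, and $\Phi$ has a quotient of order $3$. It follows that $e\in\{3,6\}$ and that $E$ is potentially supersingular.

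The $3$-part of $[L(E[9]):F]$ is $3|\Wbar|\le9$. By Lemma~\ref{newton}, we must have $\mu=1/8$ and $|\Wbar|=3$. The second equality shows that $I_L$ acts on $E[3]$ by triangular matrices. Its tame quotient is procyclic, so the order of its image divides $6$. Then $8\nmid[L(E[3]):F]$, which contradicts $\mu=1/8$.
\end{proof}

\section{Coincidences of type $(1,p)$}\label{horizontalsection}

This section and the next prove the following.

\begin{theorem}\label{horizontal}
If $p\ge5$ is prime and $p\nmid N$, then $K_p\not\subseteq K_N$.
\end{theorem}

Suppose that $K_p\subseteq K_N$. Let $\Sigma$ be the set of primes dividing $6N$, and let $G$ be the image of Galois in $\prod_{\ell\in\Sigma}\GL_2(\Z_\ell)$. We regard each factor as a subgroup of this product. Then $H=\Gbar_p$ is a quotient of $G$, and the mod $p$ cyclotomic character defines a character
$$\chi:G\rightarrow\F_p^\times.$$
Wild inertia at $p$ has trivial image in $G$, and hence in $H$.

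\begin{lemma}\label{good}
If $E$ has potentially good reduction at $p$, then $p=5$, $e=4$, and $H$ is diagonalizable over $\F_5$.
\end{lemma}

\begin{proof}
The group $I_L$ has trivial image in $G$, so $L(E[p])=L$. Thus $p-1$ divides $e$, and $(p,e)$ is $(5,4)$ or $(7,6)$. Lemma~\ref{newton} shows that $E$ is potentially ordinary. The characters $\omega$ and $\psi$ of $\Phi$ are both faithful, so the involution in $\Phi$ acts on $E[p]$ with eigenvalues $1$ and $-1$. Its image in $G$ is $-1$, which is central. Hence $H$ preserves both eigenlines. By (A), $p\ne7$.
\end{proof}

We treat this case in Section~\ref{five}. For potentially multiplicative reduction we need two lemmas. The first is pure group theory.

\begin{lemma}\label{quartic}
Let $\Gamma\subseteq\GL_2(\Z_2)$ be closed with surjective determinant. Suppose that $\Gamma$ contains $-1$, an involution $c$ of determinant $-1$, and an element $\theta$ of order $3$. Let $M\subseteq\SL_2(\Z_2)$ be a closed normal subgroup of $\Gamma$, and let $\xi:M\to\F_5^\times$ be a continuous character which is invariant under $\Gamma$. Then $\xi(u)^2=1$ for every unipotent $u\in M$.
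\end{lemma}

\begin{proof}
Suppose first that $\Gamma$ has image $A_3$ modulo $2$. Then $c=1+2A$, where $A$ is idempotent of rank one modulo $2$. So $[c,\theta]$ is non-trivial modulo $4$. It lies in $U$, because $\eta(\theta)=0$. Lemma~\ref{U} gives $U\subseteq\Gamma$. Since $-1\in\Gamma$ and $\det\Gamma(2)=\Z_2^\times$, it follows that $\Gamma$ contains $\GL_2(\Z_2)(2)$. In particular, $\Gamma$ contains every conjugate of $\mat{-1}001$ in $\GL_2(\Z_2)$. One of these inverts $u$, so $\xi(u)^2=1$.

Now suppose that the image is $S_3$. Let $\NN$ be the normalizer in $\Gamma$ of the Sylow subgroup $\langle\theta\rangle$, and put $M_0=\ker\xi$. We apply the Frattini argument three times. Applied to the preimage of $A_3$, it shows that some $w\in\NN$ inverts $\theta$. Applied to $\Gamma\cap\SL_2(\Z_2)$, it gives $\det\NN=\Z_2^\times$. Applied to the normal subgroup $M_0\langle\theta\rangle$ of $M\langle\theta\rangle$, it gives $M=M_0(M\cap\NN)$. So it is enough to show that $\xi(x)^2=1$ for $x\in M\cap\NN$.

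Let $\OL=\Z_2[\theta]$, and let $T\simeq\Z/6\Z\times\Z_2$ be its group of units of norm one. If $x$ commutes with $\theta$, then $x\in T$ and $wxw^{-1}=x^{-1}$, as required. Otherwise $x$ inverts $\theta$. It then has trace zero, so $x^2=-1$. As $\det x=1$, the norm maps $\NN\cap\OL^\times$ onto $\Z_2^\times$.

The map $y\mapsto y/\overline y$ identifies $\OL^\times/\Z_2^\times$ with $T$. Under this identification the norm induces a surjection $T/T^2\to\Z_2^\times/(\Z_2^\times)^2$, which is bijective since both groups have order $4$. Hence the commutators $[y,x]=y/\overline y\in M_0$, for $y\in\NN\cap\OL^\times$, generate $T/T^2$. Thus $M_0$ contains the Sylow pro-$2$ subgroup of $T$, and in particular contains $-1=x^2$.
\end{proof}

The second lemma is an instance of Mazur's formal immersion argument~\cite{Mazur}, which Momose~\cite{Momose} applied to normalizers of split Cartan subgroups.

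\begin{lemma}\label{cusp}
Let $(p,r)=(5,2)$ or $(7,3)$. Let $E/\Q$ be any elliptic curve with a rational subgroup $C$ of order $r$, such that $\Gbar_p$ normalizes a split Cartan subgroup. Then $E$ has potentially good reduction at $p$.
\end{lemma}

\begin{proof}
We first construct an elliptic curve $J/\Q$ of rank zero and a map $\varphi:X_0(p^2r)\to J$ over $\Q$ with the following properties. It is invariant under the Atkin--Lehner involution $w=w_{p^2}$, it sends $\infty$ to $0$, and an invariant differential pulls back to $\sum a_nq^n\,dq/q$ with $a_n\in\Z$ and $p\nmid a_1$.

The two newforms of weight two and level $50$ have analytic rank zero and opposite $w_2$-eigenvalues~\cite{Cremona}. So one of them is fixed by $w_{25}$. For $p=5$, let $f$ be this form and let $\varphi_0$ be its modular parametrization. For $p=7$, let $\varphi_0$ be the natural map from $X_0(147)$ to $X_0(21)$, which is an elliptic curve of rank zero~\cite{Cremona}, and let $f$ be the newform of level $21$. Let $\varphi$ be the translate of $\varphi_0+\varphi_0\circ w$ which vanishes at $\infty$. The resulting forms are $2f(z)$ and $f(z)\pm7f(7z)$, respectively.

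Let $\{A,B\}$ be the Galois-stable pair of lines in $E[p]$. The cyclic isogeny
$$E/A\rightarrow E\rightarrow E/(B+C)$$
defines a point $x$ of $X_0(p^2r)$, all of whose conjugates lie in $\{x,wx\}$. Hence $\varphi(x)$ is rational, and so is torsion.

Suppose that $E$ is a quadratic twist of the Tate curve $E_q$ over $\Q_p$. Replacing $E$ by $E/C$ if necessary, we may assume that $C=\mu_r$. Some element of inertia preserves both $A$ and $B$ and has distinct eigenvalues, because $\omega^2\ne1$. So one of the two lines, say $B$, is $\mu_p$. Then $A$ is stable under the decomposition group, and is generated by a $p$th root $s\in p\Z_p$ of $q$. It follows that $x=(E_s,\mu_{p^2r})$.

The curve $X_0(p^2r)$ is smooth over $\Z_p$ along the section $\infty$, with local parameter given by the Tate curve~\cite{KM}. By the N\'eron mapping property, $\varphi(x)$ lies in the formal group of $J$, and its logarithm is a non-zero multiple of $\sum a_ns^n/n$. The first term of this series has strictly smaller valuation than all the others. Hence $\varphi(x)$ has infinite order, a contradiction.
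\end{proof}

\begin{lemma}\label{mult}
If $K_p\subseteq K_N$ with $p\ge5$ and $p\nmid N$, then $E$ has potentially good reduction at $p$.
\end{lemma}

\begin{proof}
Suppose not. Then $E$ does not have complex multiplication, and $I$ acts on $E[p]$ as $\psi\omega\oplus\psi$.

We first show that $p\nmid|H|$. By \S\ref{groups}, the group $H$ does not contain $\SL_2(\F_p)$. So if $p$ divides $|H|$, then $H$ has a normal subgroup of order $p$, on which $I$ acts by $\omega^{\pm1}\ne1$. This must be a chief factor of $\Gbar_\ell$ for some $\ell\in\Sigma$. If $\ell\nmid|\Gbar_\ell|$, then $I$ acts on $E[\ell]$ by signs, by~\eqref{tate}. If $\Gbar_\ell$ is reducible or contains $\SL_2(\F_\ell)$, then all its chief factors of order $p$ are central. Either way $I$ acts trivially on the factor, a contradiction.

The group $H$ contains an element of a split Cartan subgroup with projective order $p-1$. By \S\ref{groups} and (B), we have $p\le7$. Moreover, either $H$ normalizes a split Cartan subgroup, or $p=5$ and the projective image of $H$ is $S_4$.

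Let $p=7$. By~\eqref{tate}, a Sylow pro-$3$ subgroup of $I$ maps into the normal subgroup $G\cap\SL_2(\Z_3)$ of $G$, and $\chi$ is non-trivial on it. So $G_3$ has a central chief factor of order $3$ inside $G_3\cap\SL_2(\Z_3)$. We claim that $\Gbar_3$ is reducible. Otherwise it contains an absolutely irreducible subgroup of order prime to $3$, namely itself or $Q_8$. The graded pieces $\mathfrak{sl}_2(\F_3)$ of the congruence filtration then have no trivial constituent. The only other possible factor is $\SL_2(\F_3)/Q_8$, on which $G_3$ acts by the determinant. This proves the claim. Thus $E$ has a rational subgroup of order $3$, contrary to Lemma~\ref{cusp}.

Let $p=5$, and let $\tau\in G$ be the image of a generator of a Sylow pro-$2$ subgroup of $I$. Then $\chi(\tau)$ has order $4$. By~\eqref{tate}, $\tau=\pm u$, where $u\in\SL_2(\Z_2)$ is unipotent and the sign is the same in all factors. Extend $\chi$ to the group $\pm G$, taking $\chi(-1)=1$ if $-1\notin G$. Then $\chi(u)$ has order $4$. Apply Lemma~\ref{quartic} with $\Gamma=\pm G_2$ and $M=(\pm G)\cap\SL_2(\Z_2)$. It shows that $G_2$ has no element of order $3$. So $E$ has a rational point of order $2$, and the normal closure of $\tau$ in $G$ is a pro-$2$ group. An element of order $4$ normally generates $S_4$, so the projective image of $H$ is not $S_4$. Again this contradicts Lemma~\ref{cusp}.
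\end{proof}

\section{The remaining case when $p=5$}\label{five}

By Lemmas~\ref{good} and~\ref{mult}, we may now assume that $p=5$, that $E$ has potentially good reduction at $5$ with $e=4$, and that $H$ is diagonalizable over $\F_5$. Let $\tau\in G$ generate the image of inertia at $5$. Then $\det\tau=1$, $\tau^2=-1$, and $\chi(\tau)$ has order $4$. In particular,
\begin{equation}\label{goal}
-1\notin Z:=\ker\chi.
\end{equation}
The group $Z$ contains all commutators in $G$. We shall contradict~\eqref{goal} one factor at a time.

By (A), the curve $E$ has no rational isogeny of prime degree $\ell\ne5$. So $\Gbar_\ell$ is irreducible for every $\ell\in\Sigma$.

\begin{lemma}\label{full}
We have $G_2=\GL_2(\Z_2)$, and $\tau$ acts on $E[2]$ as a transposition. In particular, $E$ does not have complex multiplication.
\end{lemma}

\begin{proof}
Since $4=e=12/\gcd(12,v_5(\Delta))$, the valuation $v_5(\Delta)$ is odd. This gives the claim about $\tau$, and shows that $\Delta$ is not $\pm1$ or $\pm2$ times a square. As $E$ has no rational point of order $2$, we have $j\ne1728$. So $j-1728=c_6^2/\Delta$ has odd valuation at $5$. On the other hand,
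$$-4t^3(t+8)-1728=-4(t+6)^2\bigl((t-2)^2+8\bigr)$$
is zero or has even valuation at $5$, because $-8$ is not a square modulo $5$. Now apply (C).
\end{proof}

Write $e_\ell$ for the integer $e$ of \S\ref{inertia} at a prime $\ell\ne5$. The field $K_5$ is abelian, so inertia at $\ell$ acts on $E[5]$ through the $\ell$-adic cyclotomic character. Its image lies in a split Cartan subgroup of $\SL_2(\F_5)$. Hence $e_\ell$ divides $4$. If $\ell$ is odd and $e_\ell=4$, then $\ell\equiv1\bmod4$; the reduced curve then has $j$-invariant $1728$ and is ordinary.

\begin{lemma}\label{images}
Let $\ell\in\Sigma$ with $\ell\ge7$. Either $\Gbar_\ell\supseteq\SL_2(\F_\ell)$, or $e_\ell\le2$ and $\Gbar_\ell$ normalizes a Cartan subgroup which contains the image of inertia at $\ell$.
\end{lemma}

\begin{proof}
Assume that $\Gbar_\ell\not\supseteq\SL_2(\F_\ell)$. Being irreducible, it has order prime to $\ell$, so the image of inertia is cyclic. If $e_\ell\le2$, then a quadratic twist of $E$ is semistable at $\ell$. The projective image of inertia then has order $\ell\pm1\ge6$ by~\cite[\S\S1.11--1.12]{Serre}, and we apply \S\ref{groups}. If $e_\ell=4$, then $\ell\ge13$, and the ratio of the two diagonal characters of inertia is $\omega^{(\ell+1)/2}$, of order $\ell-1$. So $\Gbar_\ell$ normalizes a split Cartan subgroup, contrary to (B).
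\end{proof}

Below, the \emph{pro-$2$ part} of an element is its component in the Sylow pro-$2$ subgroup of the closed subgroup that it generates. We regard $U$ and $\Lambda$ as subgroups of the factor $\GL_2(\Z_2)$.

\begin{lemma}\label{attwo}
We have $\Lambda\subseteq Z$.
\end{lemma}

\begin{proof}
Let $M=G\cap\GL_2(\Z_2)$. By Goursat's lemma, $\GL_2(\Z_2)/M$ is a quotient of the projection of $G$ to the odd factors. Fix $\theta\in\GL_2(\Z_2)$ of order $3$. We claim that $\theta$ acts trivially on $UM/M$.

Otherwise, by coprime action, $\theta$ acts non-trivially on some chief factor of $\GL_2(\Z_2)/M$ inside $UM/M$. The normal pro-$2$ subgroup $\GL_2(\Z_2)(2)$ acts trivially on this factor. So the factor is the two-dimensional simple $\F_2[S_3]$-module, and $\tau$ acts on it non-trivially. It is also a chief factor of $\Gbar_\ell$ for some odd $\ell\in\Sigma$. The groups in Lemma~\ref{images} have no chief factor of order $4$, and $\Gbar_3$ is either a $2$-group or $\GL_2(\F_3)$. So the factor must be $Q_8/\{\pm1\}$, inside $\GL_2(\F_3)$. But the image of $\tau$ in $\SL_2(\F_3)$ lies in $Q_8$, and so acts trivially on it. This proves the claim.

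By Lemma~\ref{U}, we now have $U=[U,\theta]\subseteq M$. Since $\theta$ lifts to $G$, the same equality gives $U\subseteq Z$.

Choose $\sigma$ in wild inertia at $2$ on which the $2$-adic cyclotomic character is $-1$. It acts on all torsion of odd order by a single sign. In the potentially multiplicative case this follows from~\eqref{tate}. Otherwise it holds because $\sigma^2$ acts trivially on $E[5]$. Hence $[\sigma,\tau]$ lies in $Z\cap\SL_2(\Z_2)$. As $\eta(\tau)$ is odd, \eqref{eta} gives $\eta([\sigma,\tau])=2$. The pro-$2$ part of $[\sigma,\tau]$ therefore lies in $\Lambda$ but not in $U$. Together with $U$, it generates $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{horizontal}]
For $\ell\in\Sigma$, let $z_\ell$ be the element which is $-1$ at $\ell$ and $1$ in the other factors. To contradict~\eqref{goal}, it suffices to show that every $z_\ell$ lies in $Z$. For $\ell=2$, this follows from Lemma~\ref{attwo}.

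Suppose that $\ell\ge7$ and $\Gbar_\ell\supseteq\SL_2(\F_\ell)$. The group $\PSL_2(\F_\ell)$ is not a composition factor at any other prime. By Goursat's lemma, the reduction of $G\cap\GL_2(\Z_\ell)$ contains $\SL_2(\F_\ell)$. So the commutator subgroup of $G\cap\GL_2(\Z_\ell)$ has an element congruent to $-1$ modulo $\ell$. Its pro-$2$ part is $z_\ell$.

For the other odd primes $\ell\in\Sigma$, including $3$, we have $e_\ell\le2$. Let $\sigma$ generate a Sylow pro-$2$ subgroup of inertia at $\ell$. It acts by a sign in every odd factor other than $\ell$. On $E[\ell]$ it has non-square determinant, so it is not scalar.

There is a $g\in G$ such that $[\sigma,g]$ acts on $E[\ell]$ as a non-trivial element of $2$-power order. Indeed, for $\ell\ge7$, take $g$ outside the Cartan subgroup of Lemma~\ref{images}. If $\ell=3$ and $\Gbar_3$ is a $2$-group, take any $g$ which does not commute with $\sigma$ on $E[3]$. If $\ell=3$ and $\Gbar_3=\GL_2(\F_3)$, take such a $g$ with image in $Q_8$. These choices are possible by absolute irreducibility.

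The only involution in $\SL_2(\F_\ell)$ is $-1$, so some power of $[\sigma,g]$ acts on $E[\ell]$ as $-1$. Let $y\in Z$ be the pro-$2$ part of this power. Its component at $\ell$ is $-1$, and its other odd components are trivial. Its component at $2$ is a pro-$2$ element of the closed commutator subgroup of $\GL_2(\Z_2)$, and so lies in $\Lambda$. By Lemma~\ref{attwo}, we get $z_\ell\in Z$.
\end{proof}

\section{Examples and the ratio $n/m$}\label{examples}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to check the table. The first row is clear. For a curve $y^2=(x-e_1)(x-e_2)(x-e_3)$, we use the classical formula
$$K_4=K_2\bigl(i,\sqrt{e_1-e_2},\sqrt{e_1-e_3},\sqrt{e_2-e_3}\bigr).$$

For $y^2=x(x-64)(x-189)$, this gives $K_4=\Q(i,\sqrt{21},\sqrt5)$. The point $(-36,900i)$ has order $3$, so $i\in K_3$. The other two square roots lie in $\Q(\zeta_{105})$. Hence $K_4\subseteq K_{105}$.

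For $y^2=x^3+13x-34$ (compare~\cite{DLR}), the roots are $2$ and $-1\pm4i$. Their differences are $(2\mp i)^2$ and $(2+2i)^2$. Hence $K_2=K_4=\Q(i)$.

Next consider $E_0:y^2=x(x+9)(x+25)$, which has $\Q(E_0[4])=\Q(i)$. Its Galois image modulo $8$ is generated by complex conjugation, which is trivial modulo $2$, and by elements which are trivial modulo $4$. These generators commute and have order at most $2$. Since $E_0$ has good reduction outside $\{2,3,5\}$, it follows that
$$\Q(E_0[8])\subseteq\Q(i,\sqrt2,\sqrt{-3},\sqrt5).$$
The same inclusion holds for the twist by $2$, which is $y^2=x(x+18)(x+50)$. This twist has $K_4=\Q(i,\sqrt2)$, so $K_8\subseteq K_4(\zeta_{15})\subseteq K_{60}$.

Finally, the curve $y^2=x^3+d$ has
\begin{equation}\label{mordell}
K_2=\Q(\sqrt{-3},\sqrt[3]{d}),\qquad K_3=\Q(\sqrt{-3},\sqrt d,\sqrt[3]{4d}).
\end{equation}
For $d=4$ these fields are equal.
\end{proof}

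\begin{proof}[Proof of Theorem~\ref{ratio}]
By Theorem~\ref{main}, we have $n/m=2^\alpha3^\beta$ with $|\alpha|\le2$ and $|\beta|\le1$. We must exclude the ratios $4/3$ and $12$. In both cases $E$ has a coincidence of type $(1,4)$, and $K_3\subseteq K_{4N}$ for some $N$ prime to $6$.

By Lemma~\ref{onefour}, inertia at $3$ acts trivially on $E[2]$. The only elements of finite order in $\Lambda$ are $\pm1$, so $e\le2$ at $3$. Let $\sigma$ generate a Sylow pro-$2$ subgroup of inertia at $3$. It acts on $E[N]$ by a sign, and on $E[4]$ with order at most $2$. Since $K_4$ is abelian, $\sigma$ is central of order at most $2$ in $\Gal(K_{4N}/\Q)$. Its image in $\Gbar_3$ is therefore a central involution of determinant $-1$, and $\Gbar_3$ is diagonalizable over $\F_3$. Together with Lemma~\ref{onefour}, this gives a rational cyclic isogeny of degree $36$ in the isogeny class of $E$, contrary to (A).

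For the last assertion, observe that $K_m\subseteq K_n$ means that $K_n=K_{\mathrm{lcm}(m,n)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pairs}]
The necessary conditions follow from Theorems~\ref{main} and~\ref{ratio}, together with the fact that $\zeta_n\in K_n$. The curves needed for (2) and (3) are in the table.

For (1), take $y^2=x^3+16$, which has $K_3=\Q(\sqrt{-3})$ by~\eqref{mordell}. Suppose that an element of the Galois group fixes $E[n]$ but not $\sqrt{-3}$. Then the automorphisms $\zeta_3$ and $\zeta_3^{-1}$ of $E$ agree on $E[n]$. Their difference has degree $3$, so $n=1$. Hence $K_3\subseteq K_n$ for all $n>1$, and $K_{3n}=K_n$ if in addition $3\nmid n$.
\end{proof}

\end{document}
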